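\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\tPi}{\widetilde\Pi_n}
\newcommand{\Xn}{\mathbb{X}^{(n)}}
\newcommand{\En}{E^n_{f_0}}

\title{A short proof of the nonparametric Bernstein--von Mises theorem in Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bernstein--von Mises theorem of Castillo and Nickl for nonconjugate product priors in Gaussian white noise is given a short, self-contained proof. One application of Jensen's inequality bounds the second moment of each rescaled posterior coordinate, for all sample sizes and all frequencies at once. Coupling the coordinates with Gaussians then reduces the theorem to dominated convergence. The convergence obtained is in quadratic Wasserstein distance, holds for every noise sequence in the ambient space, and needs no moment of the prior.
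\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G20; secondary 62G15, 62G08.\\
\textit{Key words and phrases.} Bayesian inference, product prior, coupling, Wasserstein distance.

\section{Introduction}

Let a function $f$ be observed in white noise of level $n^{-1/2}$, and give $f$ a prior $\Pi$. A Bernstein--von Mises (BvM) theorem asserts that, when the data $\Xn$ come from a fixed $f_0$, the posterior is close to a Gaussian law centred at an efficient estimator. Such a statement is what allows credible sets to be read as confidence sets. In $L^2$ it fails even for Gaussian priors \cite{C93,F99}. Castillo and Nickl \cite{CN13} discovered that it holds in a negative-order Sobolev space $H(\delta)$, $\delta>1/2$. Their main result, Theorem~9 in \cite{CN13}, says that for a large class of product priors
\begin{equation}\label{bvm}
\mathcal L\bigl(\sqrt n\,(f-\Xn)\mid \Xn\bigr)\longrightarrow \cN
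\qquad\text{weakly in $H(\delta)$, in probability},
\end{equation}
where $\cN$ is the law of white noise.

Their proof has three parts. The first is a contraction bound, in which high and low frequencies are treated by separate arguments, the latter with two-sided Gaussian tail estimates. The second is a parametric BvM theorem for the finite-dimensional projections. The third joins the two by a tightness argument in a second space $H(\delta')$. A further uniform integrability argument handles the posterior mean.

We prove (\ref{bvm}) from a single inequality. If $\veps_j$ is the noise in coordinate $j$, then
\begin{equation}\label{key}
n\int(\theta_j-X_j)^2\,d\Pi(\theta\mid\Xn)\le A+4\veps_j^2,
\end{equation}
with $A$ independent of $n$, $j$ and the data. The right side is summable against the weights that define $H(\delta)$. We can therefore compare the posterior with $\cN$ one coordinate at a time and pass to the limit under the sum. No projections, tightness criterion, tail estimates or parametric BvM theorem are used. The conclusion is stronger than (\ref{bvm}), and it contains the result on the posterior mean.

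The scheme of tightness plus finite-dimensional convergence is also the one behind the multiscale theorems of Castillo and Nickl \cite{CN14}. Adaptive priors are treated by Ray \cite{R17} and by Agapiou and Castillo \cite{AC24}, and accounts of the theory are in \cite{GN16,GV17,C24}. Rosa \cite{R26} has recently used Stein's method for real-valued functionals under differentiable priors.

Our ingredients have the following origins. From \cite{CN13} we keep the coordinatewise use of Bayes' formula, and the device of restricting its denominator to a window on which the prior density is bounded below. Bounding a posterior second moment through Jensen's inequality for $e^{z^2/2}$ is the idea of Lemma~A.1 in Jiang and Zhang \cite{JZ09}. In the present problem that bound loses a factor $\log n$, and we remove the loss by using $e^{z^2/4}$ instead. Exponential moments of posterior coordinates were used by Castillo \cite{C14} to obtain supremum norm rates. The coupling we use is classical (see Theorem~6.15 in \cite{V09}), as is the dominated convergence argument in one dimension. What we believe to be new is (\ref{key}) and the resulting route to (\ref{bvm}).

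The next two subsections fix the setting, and Section~\ref{cons} lists what Wasserstein convergence implies for inference. The whole proof of (\ref{bvm}) consists of Lemmas~\ref{moment} and~\ref{one} and Theorem~\ref{main} in Section~\ref{prod}. Section~\ref{rest} proves the complementary statements.

\subsection{The Bernstein--von Mises phenomenon in a weak norm}

Expand $f$ in a real orthonormal basis of $L^2([0,1])$ indexed by a countable set $J$, and identify $f$ with its coefficients $(\theta_j)$. Under a true parameter $f_0=(\theta_{0,j})\in\ell^2$, the white noise model is the observation of $\Xn=(X_j)$, where
\begin{equation}\label{model}
X_j=\theta_{0,j}+\veps_j/\sqrt n,\qquad j\in J,
\end{equation}
and the $\veps_j$ are independent $N(0,1)$ variables. We write $P^n_{f_0}$ for the law of $\Xn$, $\En$ for its expectation, and $\cN$ for the law of $\veps=(\veps_j)$. The posterior is denoted by $\Pi_n$, and its image under $f\mapsto\sqrt n(f-\Xn)$ by $\tPi$.

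For Borel probability measures $\mu,\nu$ on a separable Banach space, put
\[
\beta(\mu,\nu)=\sup_{\|F\|_\infty+\mathrm{Lip}(F)\le1}\Bigl|\int F\,d(\mu-\nu)\Bigr|,
\qquad
W_2(\mu,\nu)^2=\inf_{Y\sim\mu,\;Z\sim\nu}E\|Y-Z\|^2,
\]
the infimum being over all couplings. Since $|EF(Y)-EF(Z)|\le E\|Y-Z\|$ for $1$-Lipschitz $F$,
\begin{equation}\label{bw}
\beta(\mu,\nu)\le W_2(\mu,\nu).
\end{equation}

\begin{definition}[\cite{CN13}]\label{def}
The \emph{weak BvM phenomenon} holds in a space $H$ if $\beta(\tPi,\cN)\to0$ in $P^n_{f_0}$-probability, where $\beta$ is computed in $H$.
\end{definition}

\subsection{Weighted sequence spaces and white noise}

Fix weights $w_j>0$ with $S=\sum_jw_j<\infty$, and let
\[
H=\Bigl\{h\in\RR^J:\ \|h\|_H^2=\sum_jw_jh_j^2<\infty\Bigr\}.
\]
This is a separable Hilbert space containing $\ell^2$, and its Borel sets are generated by the coordinates. As $E\|\veps\|_H^2=S$, the measure $\cN$ lives on $H$.

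The space $H(\delta)$ of \cite{CN13} is the case $j=(l,k)$, $w_{lk}=a_l^{-1}(\log a_l)^{-2\delta}$. Here either $a_l=\max(2,|l|)$ and level $l$ has one index, or $a_l=2^l$ and level $l$ has $2^l$ indices. In both cases $S<\infty$ for every $\delta>1/2$. We need nothing else about the basis.

\section{Consequences for Bayes procedures}\label{cons}

Inference requires more than Definition~\ref{def}: one wants to centre at the posterior mean $\bar f_n$, and to approximate posterior probabilities uniformly over families of sets. The distance $W_2$ gives both. For $B\subset H$ and $r>0$, let $\partial_rB$ be the set of points at distance less than $r$ from both $B$ and its complement.

\begin{proposition}\label{prop}
Suppose $d_n=W_2(\tPi,\cN)$ is finite. Then $\bar f_n$ exists as a Bochner integral in $H$, and for every Borel set $B\subset H$ and every $r>0$,
\[
\sqrt n\,\|\bar f_n-\Xn\|_H\le d_n,
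\qquad
|\tPi(B)-\cN(B)|\le\cN(\partial_rB)+d_n^2/r^2 .
\]
\end{proposition}

Suppose that $d_n\to0$ in probability, as is proved below for product priors. The first inequality then gives the efficiency of the posterior mean, Theorem~10 of \cite{CN13}. The second gives
\[
\sup_{B\in\mathcal B}|\tPi(B)-\cN(B)|\to0\quad\text{in probability}
\]
for every class $\mathcal B$ with $\sup_{B\in\mathcal B}\cN(\partial_rB)\to0$ as $r\to0$. This is the form of the BvM theorem announced in display~(3) of \cite{CN13}. In particular, the hypotheses of their Theorem~1, on the exact asymptotic coverage of credible balls in $H(\delta)$, hold for both centrings.

\section{Bernstein--von Mises theorems for product priors}\label{prod}

Let $\vphi$ be a probability density on $\RR$ and let $\sigma_j>0$. Under the prior $\Pi$, the $\theta_j$ are independent with densities $\sigma_j^{-1}\vphi(\cdot/\sigma_j)$. Put $t_j=\theta_{0,j}/\sigma_j$.

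\begin{condition}\label{cond}
There are constants $0<M<\tau$ and $0<c\le C<\infty$ such that:
\begin{enumerate}
\item[(P1)] $|t_j|\le M$ for all $j$;
\item[(P2)] $\vphi\le C$ on $\RR$, and $\vphi\ge c$ on $(-\tau,\tau)$;
\item[(P3)] $\vphi$ is continuous at every $t_j$.
\end{enumerate}
\end{condition}

These are the hypotheses of Theorem~9 in \cite{CN13} (see Remark~\ref{cont} about (P3)), except that $\int x^2\vphi(x)\,dx<\infty$ and $\sum_j\sigma_j^2<\infty$ are no longer required. Cauchy priors, for instance, are now allowed.

The pairs $(\theta_j,X_j)$ are independent in the Bayesian model, so the posterior is the product of the one-dimensional posteriors given by Bayes' formula. We take this product as $\Pi_n$. When $\Pi(\ell^2)=1$, as in \cite{CN13}, every other version agrees with it $P^n_{f_0}$-almost surely, because the laws $P^n_f$, $f\in\ell^2$, are equivalent.

Let $g$ be the standard normal density. For $s>0$ and $t,e\in\RR$, define
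\[
p(z)=\vphi\Bigl(t+\frac{z+e}{s}\Bigr),
\qquad
q_{s,t,e}(z)=\frac{g(z)p(z)}{\int gp}.
\]
If $z=\sqrt n(\theta_j-X_j)$, then $\theta_j/\sigma_j=t_j+(z+\veps_j)/(\sqrt n\sigma_j)$ by (\ref{model}), and the likelihood is proportional to $g(z)$. Hence
\begin{equation}\label{product}
\tPi\ \text{ is the product over $j\in J$ of the laws with densities }\ q_{\sqrt n\sigma_j,\,t_j,\,\veps_j}.
\end{equation}

\subsection{A moment bound for one coordinate}

The following lemma is inequality (\ref{key}).

\begin{lemma}\label{moment}
Assume \textup{(P2)}. There is $A=A(c,C,\tau-M)$ such that, for all $s>0$, $|t|\le M$ and $e\in\RR$,
\[
\int z^2q_{s,t,e}(z)\,dz\le A+4e^2 .
\]
\end{lemma}

\begin{proof}
Write $q=q_{s,t,e}$, $\eta=\tau-M$ and $b=\min(1,\eta s)$. Since $p\le C$ and $\int p=s$,
\[
\int e^{-z^2/4}p(z)\,dz\le\min(2\sqrt\pi\,C,\,s)\le b\max(2\sqrt\pi\,C,\,1/\eta).
\]
On the interval $|z+e|<b$ we have $p(z)\ge c$ and $|z|\le|e|+1$, so
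\[
\int e^{-z^2/2}p(z)\,dz\ge 2bc\,e^{-(|e|+1)^2/2}.
\]
The factor $b$ cancels in the ratio. With $K=\max(2\sqrt\pi\,C,1/\eta)/(2c)$, Jensen's inequality gives
\begin{equation}\label{exp}
\exp\Bigl(\frac14\int z^2q\Bigr)\le\int e^{z^2/4}q
=\frac{\int e^{-z^2/4}p}{\int e^{-z^2/2}p}\le K\exp\Bigl(\frac{(|e|+1)^2}{2}\Bigr).
\end{equation}
Take logarithms, use $(|e|+1)^2\le2e^2+2$, and set $A=4+4\log K$.
\end{proof}

\subsection{Convergence of one coordinate}

We measure the distance of one coordinate from the Gaussian by
\[
\Delta(s,t,e)=\int z^2\,|q_{s,t,e}(z)-g(z)|\,dz .
\]

\begin{lemma}\label{one}
Assume \textup{(P2)}, and let $\vphi$ be continuous at $t\in[-M,M]$. If $s_n\to\infty$ and $u_n\to t$, then $\Delta(s_n,u_n,e)\to0$ for every $e\in\RR$.
\end{lemma}

\begin{proof}
The functions $p_n(z)=\vphi(u_n+(z+e)/s_n)$ are bounded by $C$ and converge pointwise to $\vphi(t)\ge c$. Thus $\int gp_n\to\vphi(t)$. The ratio $q_{s_n,u_n,e}/g=p_n/\int gp_n$ therefore tends to $1$ pointwise, and is at most $2C/c$ for large $n$. Apply dominated convergence for the measure $z^2g(z)\,dz$.
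\end{proof}

\subsection{The BvM theorem in $H$}

\begin{theorem}\label{main}
Assume Condition~\ref{cond}, and compute $W_2$ in $H$.
\begin{enumerate}
\item[(a)] For every fixed noise sequence $\veps\in H$ in (\ref{model}), $W_2(\tPi,\cN)\to0$ as $n\to\infty$.
\item[(b)] $\En W_2(\tPi,\cN)^2\to0$. In particular, the weak BvM phenomenon holds in $H(\delta)$ for every $\delta>1/2$.
\item[(c)] If $\vphi$ is continuous at every point of $[-M,M]$, then \textup{(b)} holds uniformly over all $f_0$ satisfying \textup{(P1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Any density $q$ on $\RR$ can be coupled with $g$ as follows. With probability $\int\min(q,g)$, draw $y=z$ from the density proportional to $\min(q,g)$. Otherwise draw $y$ and $z$ independently from the densities proportional to $(q-g)_+$ and $(g-q)_+$. Then $y\sim q$ and $z\sim g$. Using $(y-z)^2\le2y^2+2z^2$ in the second case,
\[
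E(y-z)^2\le2\int x^2\,|q(x)-g(x)|\,dx .
\]

Fix $\veps\in H$, and apply this construction independently in each coordinate of (\ref{product}). We obtain $Y\sim\tPi$ and $Z\sim\cN$, where $Y\in H$ almost surely by Lemma~\ref{moment}, and
\begin{equation}\label{sum}
W_2(\tPi,\cN)^2\le E\|Y-Z\|_H^2\le2\sum_jw_j\,\Delta(\sqrt n\sigma_j,t_j,\veps_j).
\end{equation}
Each term of this series tends to $0$ by Lemma~\ref{one}. By Lemma~\ref{moment} it is at most $w_j(A+1+4\veps_j^2)$, which does not depend on $n$. These bounds sum to $(A+1)S+4\|\veps\|_H^2<\infty$, so dominated convergence proves (a).

When $\veps\sim\cN$, the last quantity has finite mean $(A+5)S$. Dominated convergence and (\ref{bw}) give (b).

For (c), let $D(s)=\sup_{|t|\le M}E\Delta(s,t,\xi)$ with $\xi\sim N(0,1)$, so that $D\le A+5$. By the two lemmas, $E\Delta(s_n,u_n,\xi)\to0$ whenever $s_n\to\infty$ and $u_n$ converges in $[-M,M]$. By compactness, $D(s)\to0$ as $s\to\infty$. The expectation of (\ref{sum}) is at most $2\sum_jw_jD(\sqrt n\sigma_j)$, which is free of $f_0$ and tends to $0$.
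\end{proof}

\begin{remark}\label{cont}
In \cite{CN13}, $\vphi$ is asked to be continuous near the points $\theta_{0,j}$. What their proof uses is continuity of the prior density of $\theta_j$ at $\theta_{0,j}$, which is (P3). This must be the intended meaning. Indeed, let $\theta_{0,1}=\sigma_1=1/2$, let the other $\theta_{0,j}$ vanish, and let the only discontinuity of $\vphi$ be a jump at $t_1=1$. The first density in (\ref{product}) then converges to a density with a jump at $-\veps_1$, and (\ref{bvm}) fails.
\end{remark}

\begin{remark}
The contraction bound in Theorem~5 of \cite{CN13} also follows from Lemma~\ref{moment}, under (P1) and (P2) alone. Since $\sqrt n(f-f_0)=\sqrt n(f-\Xn)+\veps$,
\[
n\int\|f-f_0\|_H^2\,d\Pi_n(f)\le2AS+10\|\veps\|_H^2 ,
\]
and the right side has mean $(2A+10)S$.
\end{remark}

\subsection{The BvM theorem in multiscale spaces}

The same coupling works for the multiscale norms of \cite{CN14}. Let $j=(l,k)$, with $l\ge1$ and at most $2^l$ indices $k$ at level $l$. Let $v_l\ge1$ satisfy $v_l/\sqrt l\to\infty$. The space $\cM_0$ consists of the sequences with $\max_k|h_{lk}|/v_l\to0$, normed by $\|h\|_{\cM}=\sup_{l,k}|h_{lk}|/v_l$.

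\begin{theorem}\label{multi}
Under Condition~\ref{cond}, $\En W_2(\tPi,\cN)^2\to0$ also when $W_2$ is computed in $\cM_0$.
\end{theorem}

The corresponding weak convergence is Theorem~2 of \cite{CN14}, where $\vphi$ is assumed to be sub-Gaussian. No tail assumption is needed here.

\section{Remaining proofs}\label{rest}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take any coupling $Y\sim\tPi$, $Z\sim\cN$ with $E\|Y-Z\|_H^2<\infty$. Then $Y$ is Bochner integrable, and $\sqrt n(\bar f_n-\Xn)=EY=E(Y-Z)$ has norm at most $(E\|Y-Z\|_H^2)^{1/2}$. If exactly one of $Y$ and $Z$ lies in $B$, then $Z\in\partial_rB$ or $\|Y-Z\|_H\ge r$. Apply Markov's inequality to the second event, and take the infimum over couplings in both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Use the coupling from the proof of Theorem~\ref{main}, and let $E$ now average over the noise as well. By (\ref{exp}) and the Cauchy--Schwarz inequality,
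\[
E\exp(Y_{lk}^2/8)\le K^{1/2}E\exp\bigl((|\veps_{lk}|+1)^2/4\bigr),
\]
a finite constant independent of $n,l,k$. Hence
\[
R=\sum_{l,k}4^{-l}\bigl(\exp(Y_{lk}^2/8)+\exp(Z_{lk}^2/8)\bigr)
\]
has mean bounded uniformly in $n$. Both $Y_{lk}^2$ and $Z_{lk}^2$ are at most $8\log(4^lR)\le8l(R+2)$. So $Y,Z\in\cM_0$ almost surely, and for every $L$,
\[
E\|Y-Z\|_{\cM}^2\le2\sum_{l\le L,\,k}E\Delta(\sqrt n\sigma_{lk},t_{lk},\veps_{lk})+32\,(ER+2)\sup_{l>L}\frac{l}{v_l^2}.
\]
The finite sum tends to $0$ as $n\to\infty$, by Lemmas~\ref{moment} and~\ref{one}. Then let $L\to\infty$.
\end{proof}

\subsection{Priors that are not products}

Our proof bypasses the general criterion in Theorem~8 of \cite{CN13}. For completeness we recall that criterion with a condensed form of their argument, for which we claim no novelty. Let $\delta>\delta'>1/2$, and let the prior be arbitrary. Suppose that $\sqrt n\|f-f_0\|_{H(\delta')}$ is tight under the averaged posteriors $\En\Pi_n$. Suppose also that each finite-dimensional marginal of $\tPi$ converges to that of $\cN$ in total variation, in probability. Then the weak BvM phenomenon holds in $H(\delta)$.

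To see this, let $\pi_L$ be the projection onto the levels $|l|\le L$. Comparing weights gives $\|h-\pi_Lh\|_{H(\delta)}\le\rho_L\|h\|_{H(\delta')}$ with $\rho_L\to0$. Therefore
\[
\beta(\tPi,\cN)\le\beta(\tPi\circ\pi_L^{-1},\cN\circ\pi_L^{-1})
+\int\min\bigl(2,\rho_L\|h\|_{H(\delta')}\bigr)\,d(\tPi+\cN)(h).
\]
For fixed $L$, the first term is bounded and tends to $0$ in probability. The mean of the second tends to $0$ as $L\to\infty$, uniformly in $n$, by the tightness assumption and because $\veps\in H(\delta')$ almost surely. Hence $\En\beta(\tPi,\cN)\to0$.

\begin{thebibliography}{99}

\bibitem{AC24} Agapiou, S. and Castillo, I. (2024). Heavy-tailed Bayesian nonparametric adaptation. \textit{Ann. Statist.} \textbf{52}. arXiv:2308.04916.

\bibitem{C14} Castillo, I. (2014). On Bayesian supremum norm contraction rates. \textit{Ann. Statist.} \textbf{42} 2058--2091.

\bibitem{C24} Castillo, I. (2024). \textit{Bayesian Nonparametric Statistics}. Lecture Notes in Math. \textbf{2358}. Springer.

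\bibitem{CN13} Castillo, I. and Nickl, R. (2013). Nonparametric Bernstein--von Mises theorems in Gaussian white noise. \textit{Ann. Statist.} \textbf{41} 1999--2028.

\bibitem{CN14} Castillo, I. and Nickl, R. (2014). On the Bernstein--von Mises phenomenon for nonparametric Bayes procedures. \textit{Ann. Statist.} \textbf{42} 1941--1969.

\bibitem{C93} Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric regression. \textit{Ann. Statist.} \textbf{21} 903--923.

\bibitem{F99} Freedman, D. (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \textit{Ann. Statist.} \textbf{27} 1119--1140.

\bibitem{GV17} Ghosal, S. and van der Vaart, A. (2017). \textit{Fundamentals of Nonparametric Bayesian Inference}. Cambridge Univ. Press.

\bibitem{GN16} Gin\'e, E. and Nickl, R. (2016). \textit{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge Univ. Press.

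\bibitem{JZ09} Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \textit{Ann. Statist.} \textbf{37} 1647--1684.

\bibitem{R17} Ray, K. (2017). Adaptive Bernstein--von Mises theorems in Gaussian white noise. \textit{Ann. Statist.} \textbf{45} 2511--2536.

\bibitem{R26} Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem{V09} Villani, C. (2009). \textit{Optimal Transport: Old and New}. Springer.

\end{thebibliography}

\end{document}
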